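# A direct proof of the $L^p$-independence of spectral bounds for non-local Feynman–Kac semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-Q. Chen proved that the spectral bounds of a non-local Feynman–Kac semigroup with Green-tight potential satisfy $\lambda_\infty\ge\min\{\lambda_2,0\}$, with equality for conservative transient processes. We deduce this from Duhamel's inequality and an elementary lemma on positive kernels. The proof uses no gauge theorem, Girsanov transform, large deviation principle or variational formula. It also gives an exact formula for $\lambda_\infty$, valid without irreducibility, transience or conservativeness.

## 1. The theorem and its background

### Setting

Let $X$ be an $m$-symmetric Borel standard process on a Lusin space $E$, where $m$ is $\sigma$-finite. Write $\zeta$ for its lifetime, $P_t$ for its semigroup and $G_1(x,y)$ for its symmetric $1$-resolvent density. We assume
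$$P_t(x,\cdot)\ll m\qquad\text{for all }t>0,\ x\in E. \tag{AC}$$
This holds in the setting of [C, §2], where $X$ is also assumed irreducible and transient. As there, additive functionals are taken in the strict sense. Functions are universally measurable and vanish at the cemetery, and $\|f\|=\sup_E|f|$.

Let $A^\nu$ be the continuous additive functional of a smooth measure $\nu$. A smooth measure $\nu\ge0$ belongs to $\mathbf K_\infty$ if, for every $\varepsilon>0$, there are a Borel set $K$ with $\nu(K)<\infty$ and a $\delta>0$ such that
$$\|G_1(1_{K^c\cup L}\,\nu)\|<\varepsilon\qquad\text{whenever }L\subset K,\ \nu(L)<\delta. \tag{1}$$
Let $(N,H)$ be a Lévy system of $X$, and let $\mu_H$ be the Revuz measure of $H$. For $\Phi\ge0$ on $E\times E$ vanishing on the diagonal, put
$$\mu_\Phi(dx)=\Big(\int_E\Phi(x,y)N(x,dy)\Big)\mu_H(dx).$$
A bounded function $F$ vanishing on the diagonal belongs to $\mathbf J_\infty$ if $\mu_{|F|}\in\mathbf K_\infty$. These are the classes $\mathbf K_\infty(X^{(1)})$ and $\mathbf J_\infty(X^{(1)})$ of [C].

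For an additive functional $A$, define
$$T^A_tf(x)=\mathbb E_x\big[e^{A_t}f(X_t)\big],\qquad \lambda_p(A)=-\lim_{t\to\infty}\frac1t\log\|T^A_t\|_{p,p}.$$

**Theorem.** *Let $\mu$ be a signed smooth measure with $\mu^+\in\mathbf K_\infty$ and $G_1\mu^-$ bounded. Let $F\in\mathbf J_\infty$ be symmetric. Put*
$$A^\pm_t=A_t^{\mu^\pm}+\sum_{0<s\le t}F^\pm(X_{s-},X_s),\qquad A=A^+-A^-.$$
*Then*
$$\lambda_\infty(A)=\min\{\lambda_2(A),\ \lambda_\infty(-A^-)\}. \tag{2}$$
*Moreover:*

**(i)** *$\lambda_\infty(A)\ge\min\{\lambda_2(A),0\}$. Consequently $\lambda_p(A)$ is independent of $p\in[1,\infty]$ if $\lambda_2(A)\le0$.*

**(ii)** *Suppose also that $\mu^-\in\mathbf K_\infty$, that $X$ is conservative, and that either $X$ is transient or $m(E)=\infty$. Then $\lambda_\infty(A)=0$ if $\lambda_2(A)>0$. Hence $\lambda_p(A)$ is independent of $p\in[1,\infty]$ if and only if $\lambda_2(A)\le0$.*

Parts (i) and (ii) contain the main theorem of [C], Theorem 5.4, at full strength. Its companion spectral results are recovered in §5.

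### Previous proofs

There are two established approaches.

The first uses Donsker–Varadhan large deviations and requires Feller-type hypotheses. Takeda [T] treated $F=0$. Takeda and Tawara [TT] and Tawara [Taw] treated jump functionals. Further extensions are due to De Leva, Kim and Kuwae [DKK] and to Kim, Kuwae and Tawara [KKT].

The second, introduced by Chen [C], needs no Feller hypothesis and has two stages.

1. For $F=0$, it combines the Stollmann–Voigt inequality and a variational lemma of Takeda with the analytic characterization of gaugeability and a maximal estimate from [C02].
2. It reduces general $F$ to $F=0$ by a pure-jump Girsanov transform. This requires identifying the transformed process and showing that the Kato classes are preserved. The latter step uses the super gauge theorem and a uniform integrability criterion for exponential martingales.

Chen [C12] added zero-energy functionals by reduction to [C]. Chen, Kim and Kuwae [CKK] weakened the hypotheses and removed irreducibility, again by the gaugeability approach. I know of no previous proof in the generality of [C] that avoids gauge theory.

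### What is new

Both stages of Chen's proof are replaced by Lemma 1 and one application of Duhamel's inequality. Continuous and jump perturbations are treated together. In particular, the martingale criterion in the first part of [C] is no longer needed. Zero-energy functionals, which do not occur in [C], are not considered.

Formula (2) is a by-product. I have not seen it stated elsewhere, but I have not compared it with the full text of [CKK]. The contribution claimed here is the proof.

The guiding idea, that a suitably compact perturbation cannot change essential growth, is classical; see Voigt [V]. Conditions like (b) below appear in Wu's work on essential spectral radii [W]. No result of either paper is used.

### Standard facts used

We use the following parts of the usual framework; see [FOT, S] and, for non-local Feynman–Kac semigroups, [CS].

- **Revuz formula.** For $f\ge0$ and smooth $\nu\ge0$,
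$$\mathbb E_x\int_0^\infty e^{-s}f(X_s)\,dA^\nu_s=G_1(f\nu)(x),\qquad \int_E G_1\nu\,dm\le\nu(E).$$
- **Lévy system formula.** For $\Phi\ge0$ vanishing on the diagonal,
$$\mathbb E_x\sum_{s>0}e^{-s}\Phi(X_{s-},X_s)=G_1\mu_\Phi(x).$$
- **Markov property under an integral.** For an increasing additive functional $B$ and jointly measurable $Z\ge0$,
$$\mathbb E_x\int Z_s\circ\theta_s\,dB_s=\mathbb E_x\int\mathbb E_{X_s}[Z_s]\,dB_s.$$
This is the strong Markov property at the passage times of $B$.
- **Symmetry.** If $A_t=A^\mu_t+\sum_{s\le t}F(X_{s-},X_s)$ with $F$ symmetric, then the kernels $T^A_t$ are $m$-symmetric. This follows by reversing the path at time $t$.

All estimates involving $\mathbf K_\infty$ or $\mathbf J_\infty$ are proved below from the definitions.

## 2. A lemma on positive kernels

Call a nonnegative kernel $U$ on $E$ **tight** if $U1$ is bounded and

**(a)** $m(U1>\varepsilon)<\infty$ for every $\varepsilon>0$;

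**(b)** $\|Uf_n\|\to0$ whenever $0\le f_n\le1$ and $f_n\to0$ pointwise.

Finite sums and positive multiples of tight kernels are tight. So is any nonnegative kernel dominated by a tight one.

**Lemma 1.** *Let $T$ be a nonnegative kernel with $T1$ bounded, $T(x,\cdot)\ll m$ for every $x$, and $\|T\|_{2,2}<\infty$. Put $h_n=T^n1$ and $r=\lim_n\|h_n\|^{1/n}$. Suppose that, for some $\sigma\ge0$ and some tight kernel $U$,*
$$h_{n+1}\le\sigma\|h_n\|+Uh_n\qquad(n\ge0). \tag{3}$$
*Then $r\le\max\{\sigma,\|T\|_{2,2}\}$.*

**Proof.** By submultiplicativity, $r$ exists and $\|h_n\|\ge r^n$. It suffices to treat $\sigma>0$. Dividing $T$ and $U$ by $\sigma$, we may take $\sigma=1$. Suppose that $r>\max\{1,\|T\|_{2,2}\}$.

*Step 1: $r^{-n}h_n\to0$ almost everywhere.* Fix $a\in(1,r)$ and put $g=(h_1-a)^+$. By (3) with $n=0$, the bounded function $g$ vanishes outside $\{U1>a-1\}$. Thus $g\in L^2(m)$ by (a). It follows that $\sum_nr^{-n}\|T^ng\|_2<\infty$, so $r^{-n}T^ng\to0$ a.e. Applying $T^n$ to $h_1\le a+g$ gives
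$$h_{n+1}\le ah_n+T^ng.$$
For almost every $x$, the numbers $y_n=r^{-n}h_n(x)$ therefore satisfy $y_{n+1}\le(a/r)y_n+o(1)$. Since $a/r<1$, they tend to $0$.

*Step 2: contradiction.* Put $M_n=\max_{0\le k\le n}\|h_k\|\ge r^n$ and $v_n=h_n/M_n$. Then $0\le v_n\le1$, and $v_n\to0$ a.e. by Step 1. Since $T(x,\cdot)\ll m$, dominated convergence gives
$$v_{n+1}(x)\le Tv_n(x)\longrightarrow0\qquad\text{for every }x.$$
Now (3) and (b) yield
$$1\le\frac{M_{n+1}}{M_n}\le1+\|Uv_n\|\longrightarrow1.$$
This contradicts $M_n\ge r^n$ with $r>1$. ∎

## 3. The hypotheses give tight kernels

By a **positive functional** we mean a finite additive functional of the form
$$B_t=A_t^\nu+\sum_{0<s\le t}\Phi(X_{s-},X_s),$$
where $\nu\ge0$ is smooth and $\Phi\ge0$ is bounded, symmetric and zero on the diagonal. Its potential kernel is
$$U_Bf(x)=\mathbb E_x\int_{(0,\infty)}e^{-s}f(X_s)\,dB_s.$$

**Lemma 2.** *If $\nu\in\mathbf K_\infty$ and $\Phi\in\mathbf J_\infty$, then $U_B$ is tight. In particular, the finiteness of $B$ is automatic.*

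**Proof.** First consider the continuous part, whose kernel is $f\mapsto G_1(f\nu)$. The function $G_1\nu$ is bounded; this routine fact is proved in Appendix A. Given $\varepsilon>0$, choose $K,\delta$ as in (1).

We have $G_1\nu\le\varepsilon+G_1(1_K\nu)$, and the last term has $m$-integral at most $\nu(K)$. Hence $m(G_1\nu>2\varepsilon)\le\nu(K)/\varepsilon$. This proves (a).

Let $f_n$ be as in (b), and put $L_n=K\cap\{f_n>\varepsilon\}$. Then $\nu(L_n)\to0$ and $f_n\le\varepsilon+1_{K^c\cup L_n}$. For large $n$,
$$\|G_1(f_n\nu)\|\le\varepsilon\|G_1\nu\|+\varepsilon.$$
This proves (b).

For the jump part, let $Q(x,dy)$ be the measure $\Phi(x,y)N(x,dy)$ normalized to have mass one. Set $Q(x,\cdot)=0$ where the mass is $0$ or $\infty$. This exceptional set is $\mu_\Phi$-null, because $\mu_\Phi$ is $\sigma$-finite. By the Lévy system formula, the kernel of the jump part is
$$f\longmapsto G_1\big((Qf)\mu_\Phi\big).$$
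We have $Q1\le1$, and $Q$ preserves bounded pointwise convergence. So tightness follows from the continuous case applied to $\mu_\Phi$. ∎

We also need a pathwise inequality. For a positive functional $B$, put $c=e^{\sup\Phi}$, so that $e^{\Delta B_s}-1\le c\,\Delta B_s$. The Stieltjes chain rule gives $-d(e^{-B_s})\le c\,e^{-B_s}dB_s$. Therefore
$$e^{B_t-B_u}\le1+c\int_{(u,t]}e^{B_t-B_s}\,dB_s\qquad(0\le u\le t). \tag{4}$$
If $U_B$ is tight, iterating (4) gives the usual Khasminskii bound, proved in Appendix B:
$$\sup_x\mathbb E_x\big[e^{B_t}\big]<\infty\qquad(t>0). \tag{5}$$

## 4. Proof of the theorem

**Proposition.** *Let $A=B-D$, where $B,D$ are positive functionals and $U_B$ is tight. Then*
$$\lambda_\infty(A)=\min\{\lambda_2(A),\lambda_\infty(-D)\}.$$

**Proof.** Write $T_t=T_t^A$ and $S_t=T_t^{-D}$. By (5), $T_t1$ is bounded. Symmetry, duality and interpolation give
$$\lambda_\infty(A)\le\lambda_p(A)\le\lambda_2(A)\qquad(1\le p\le\infty), \tag{6}$$
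and self-adjointness gives $\|T_t\|_{2,2}=e^{-t\lambda_2(A)}$. By (AC),
$$\|T_{t+1}\|_{\infty,\infty}\le\|T_{t+1}1\|\le\|T_11\|\,\|T_t\|_{\infty,\infty}.$$
So $\lambda_\infty(A)$ can be computed from the true supremum $\|T_t1\|$. The same applies to $S_t$.

The inequality "$\le$" in the proposition follows from (6) and $T_t1\ge S_t1$.

For the converse, fix $\tau>0$. Put $h_n=T_{n\tau}1$ and $C=\sup_x\mathbb E_x[e^{B_\tau}]$. Since the operators $T_t$ commute,
$$T_sh_n=T_{n\tau}T_s1\le Ch_n\qquad(0\le s\le\tau). \tag{7}$$
Take $u=0$, $t=\tau$ in (4) and multiply by $e^{-D_\tau}$. Since $D_s\ge0$, we obtain
$$e^{A_\tau}\le e^{-D_\tau}+c\int_{(0,\tau]}e^{A_\tau-A_s}\,dB_s.$$
Multiply by $h_n(X_\tau)$ and take expectations. The Markov property gives Duhamel's inequality, and (7) bounds its integrand:
$$
\begin{aligned}
h_{n+1}(x)&\le S_\tau h_n(x)+c\,\mathbb E_x\int_{(0,\tau]}T_{\tau-s}h_n(X_s)\,dB_s\\
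&\le\|S_\tau1\|\,\|h_n\|+cCe^{\tau}\,U_Bh_n(x).
\end{aligned}
$$
This is (3) with $T=T_\tau$, $\sigma=\|S_\tau1\|$ and $U=cCe^\tau U_B$. Also $T_\tau(x,\cdot)\ll m$ by (AC). Lemma 1 gives
$$e^{-\tau\lambda_\infty(A)}\le\max\big\{\|S_\tau1\|,\ e^{-\tau\lambda_2(A)}\big\}.$$
Take $\tau$-th roots and let $\tau\to\infty$. ∎

**Proof of the Theorem.** Apply Lemma 2 with $\nu=\mu^+$ and $\Phi=|F|$. By domination, $U_{A^+}$ is tight. The functional $A^-$ is finite because $G_1\mu^-$ and $G_1\mu_{|F|}$ are bounded. The Proposition now gives (2).

(i) Since $A^-\ge0$, we have $\lambda_\infty(-A^-)\ge0$. Apply (2) and (6).

(ii) A conservative symmetric process with $m(E)<\infty$ is recurrent, since the constant $1$ then lies in its Dirichlet space and has zero energy [FOT, Theorem 1.6.3]. So $m(E)=\infty$ under either alternative.

By Lemma 2 and domination, $U_{A^-}$ is tight. Since $m(E)=\infty$, property (a) forces $\inf_xU_{A^-}1(x)=0$. For every $t$, therefore,
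$$\inf_x\mathbb E_x[A^-_t]\le e^t\inf_xU_{A^-}1(x)=0.$$
Conservativeness and Jensen's inequality give
$$1\ge\|T_t^{-A^-}1\|=\sup_x\mathbb E_x\big[e^{-A^-_t}\big]\ge\exp\Big(-\inf_x\mathbb E_x[A^-_t]\Big). \tag{8}$$
The right side equals $1$, so $\lambda_\infty(-A^-)=0$. Formula (2) becomes $\lambda_\infty(A)=\min\{\lambda_2(A),0\}$. With (6), this proves (ii). ∎

## 5. Complements

Here $\mu$, $F$ and $A$ are as in the Theorem.

**Theorems 4.8 and 5.5 of [C].** *If $m\in\mathbf K_\infty$, then $\lambda_p(A)$ is independent of $p$.*

Apply the Proposition with $B_t=A_t^++\beta(t\wedge\zeta)$ and $D_t=A_t^-+\beta(t\wedge\zeta)$, where $\beta>0$. Since $\lambda_\infty(-D)\ge\beta$, we get $\lambda_\infty(A)\ge\min\{\lambda_2(A),\beta\}$. Let $\beta\to\infty$ and use (6).

**Theorem 4.7(ii) of [C].** Suppose $X$ is conservative. By (8), the conclusion of (ii) holds whenever $\inf_x\mathbb E_x[A_t^-]=o(t)$. For $F=0$, this covers the case where the $0$-order potential $G\mu^-$ is bounded. It also covers the case $\inf_xG_\alpha\mu^-(x)=0$ for some $\alpha>0$.

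**Theorem 5.3 of [C].** *If $m(E)<\infty$ and $P_{t_0}:L^2\to L^\infty$ is bounded for some $t_0>0$, then $\lambda_p(A)$ is independent of $p$.*

Chen's argument for $F=0$ applies directly. By duality, $P_{2t_0}:L^1\to L^\infty$ is bounded. By Cauchy–Schwarz,
$$|T^A_{2t_0}f(x)|^2\le\mathbb E_x\big[e^{2A^+_{2t_0}}\big]\,P_{2t_0}(f^2)(x).$$
So $T^A_{2t_0}:L^2\to L^\infty$ is bounded, by (5) for $2A^+$. Since $1\in L^2$, it follows that $\|T^A_{t+2t_0}\|_{\infty,\infty}\le C'e^{-t\lambda_2(A)}$, and (6) finishes the proof. The hypotheses in [C] are stated with $G_\alpha$ for some $\alpha\ge0$. They imply ours, because the resolvent equation gives $\|G_1\nu\|\le\max\{1,\alpha\}\|G_\alpha\nu\|$.

**The role of transience in (ii).** Transience is a standing assumption in [C, §2]. We have weakened it in (ii) to $m(E)=\infty$, but it cannot simply be deleted. For Brownian motion on a circle with $\mu=-m$ and $F=0$, all the other hypotheses hold, yet $\lambda_p(A)=1$ for every $p$.

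## Appendix: two routine bounds

These bounds are standard; compare [C02, §2]. They ensure that the semigroup consists of bounded operators.

**A. If $\nu\in\mathbf K_\infty$, then $G_1\nu$ is bounded.**

Put $\varphi(x)=\mathbb E_x\int_0^\zeta e^{-t-A_t^\nu}dt>0$. By the Markov property and Fubini's theorem,
$$G_1(\varphi\nu)(x)=\mathbb E_x\int_0^\zeta e^{-t}\int_0^te^{-(A_t^\nu-A_s^\nu)}\,dA_s^\nu\,dt\le1,$$
since the inner integral equals $1-e^{-A_t^\nu}$. Choose $K,\delta$ in (1) for $\varepsilon=1$. For large $n$, the set $L=K\cap\{\varphi<1/n\}$ satisfies $\nu(L)<\delta$. Since $1\le1_{K^c\cup L}+n\varphi$, we get $G_1\nu\le1+n$. ∎

**B. If $U_B$ is tight, then (5) holds.**

Iterating (4) gives
$$e^{B_t}\le1+\sum_{n\ge1}c^n\int_{0<s_1<\dots<s_n\le t}dB_{s_1}\cdots dB_{s_n},$$
because the remainder after $n$ iterations is at most $e^{B_t}(cB_t)^n/n!$. For $f\ge0$, put
$$V_tf(x)=\mathbb E_x\int_{(0,t]}f(X_s)\,dB_s\le e^tU_Bf(x).$$
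The Markov property then gives
$$\sup_x\mathbb E_x[e^{B_t}]\le\sum_{n\ge0}c^n\|V_t^n1\|.$$
As $t\downarrow0$, the functions $V_t1$ tend to $0$ boundedly and pointwise. Hence $\|V_t^21\|\le e^t\|U_BV_t1\|\to0$ by (b). For small $t$ we have $c^2\|V_t^21\|<1$, so the series converges. Finally, $t\mapsto\sup_x\mathbb E_x[e^{B_t}]$ is submultiplicative by the Markov property, so it is finite for all $t$. ∎
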